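# Line tension on the surface of a nematic colloid: the Γ-limit for every anchoring strength and angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alouges, Chambolle and Stantejsky found the Γ-limit of the Landau–de Gennes energy around a particle in a magnetic field, for Dirichlet homeotropic anchoring and particles satisfying a nondegeneracy condition. We determine the Γ-limit for every $C^2$ particle, every anchoring angle and every anchoring strength. The limit contains a new term: defect lines on the particle have their own tension, which we compute explicitly. It can be smaller than the bulk tension even under strong anchoring. For a sphere we obtain the exact threshold between ring and dipole.

## 1. Introduction and results

### 1.1 The model

Let $E\subset\mathbb R^3$ be the closure of a bounded open set with $C^2$ boundary $M$. Put $\Omega=\mathbb R^3\setminus E$, and let $\nu$ be the unit normal pointing into $\Omega$. Let $\mathcal S_0$ be the space of symmetric traceless $3\times3$ matrices. Fix $s,c>0$ and $\alpha\in[0,\pi/2]$, and set
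$$q(n)=s\left(n\otimes n-\tfrac13\mathrm{Id}\right),\qquad \mathcal N=q(S^2),\qquad d(Q)=\operatorname{dist}(Q,\mathcal N).$$
We assume the following.

* The bulk potential $f$ is continuous and rotation invariant, with $C^{-1}(d^2+d^4)\le f\le C(d^2+d^4)$.
* The magnetic potential $g$ is Borel, and Lipschitz near $\mathcal N$, with $|g|\le C(1+|Q|^4)$ and $g(q(n))=c^2(1-n_3^2)$.
* The anchoring potential $w:S^2\times\mathcal S_0\to[0,\infty)$ is continuous and satisfies $w(R\nu,RQR^{T})=w(\nu,Q)$ for $R\in SO(3)$. Moreover $w(\nu,q(n))=0$ exactly when $|n\cdot\nu|=\cos\alpha$.

These conditions include the potentials $f,g$ of [7], and homeotropic ($\alpha=0$), conical and planar ($\alpha=\pi/2$) anchoring.

Take sequences $\eta=\eta_k\to0$, $\xi=\xi_k\in(0,\eta^2]$ and $\ell=\ell_k\in[0,\infty]$. Let $W_k=\xi^{-2}f+\eta^{-2}g+C_k$, with $C_k$ chosen so that $\min W_k=0$, and let $Q_k^\infty$ be a minimum point. On $Q_k^\infty+H^1(\Omega;\mathcal S_0)$ define
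$$\mathcal E_k(Q)=\eta\int_\Omega\left(\tfrac12|\nabla Q|^2+W_k(Q)\right)dx+\frac\eta\ell\int_M w(\nu,Q)\,d\mathcal H^2 .$$
Throughout, $0\cdot\infty=0$. Thus $\ell=0$ means strong anchoring.

Put $\varepsilon=\min\{\eta^2,\max\{\xi,\ell\}\}$. We assume, as is always true along a subsequence, that
$$\eta|\log\xi|\to\beta\in[0,\infty],\qquad \eta|\log\varepsilon|\to\gamma\in[0,\beta],\qquad \eta/\ell\to\lambda\in[0,\infty].$$
For example, $\ell=\xi^p$ gives $\gamma=\min\{p,1\}\beta$. If $\gamma>0$, then $\lambda=\infty$ and eventually $\varepsilon=\max\{\xi,\ell\}$. The condition $\xi\le\eta^2$ is automatic for large $k$ when $\beta>0$.

### 1.2 Previous results

Alama, Bronsard and Lamy [3] treated the homeotropic sphere for $\beta=0$. Alouges, Chambolle and Stantejsky treated equivariant fields around a sphere for $0<\beta<\infty$ in [6]. The strongest Γ-convergence result I know for this problem is their Theorem 3.1 in [7]. It assumes that:

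* $Q=q(\nu)$ on $M$;
* $0<\beta<\infty$;
* $\Gamma=\{\nu_3=0\}$ is a union of $C^2$ curves on which $\nabla\nu_3\neq0$.

For strong planar anchoring, Bronsard, Louizos and Stantejsky [9, 10] found the limit of the *minimum* energy, for $C^{2,1}$ particles and in the wider range $\xi=o(\eta)$.

Without a field, the competition between interior and boundary vortices under weak anchoring is known in two dimensions [1, 2]. The higher-dimensional results [8, 19] concern convergence of solutions to harmonic maps.

### 1.3 The theorem

Define
$$\tau=\frac\pi2s^2\beta,\qquad \tau_\partial=\frac{(\pi-2\alpha)^2}{\pi}s^2\gamma,\qquad \tau_M=\min\{\tau,\tau_\partial\}.$$
Define continuous functions on $M$ by
$$h_\pm=\min\left\{2sc(1-n_3)+\lambda w(\nu,q(n)):\ n\in S^2,\ \pm n\cdot\nu\ge0\right\}.$$
When $\lambda=\infty$, this gives
$$h_\pm=2sc\left(1\mp\nu_3\cos\alpha-\sqrt{1-\nu_3^2}\,\sin\alpha\right).\tag{1}$$

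Let $X=\mathbb R^3$ if $\tau_M>0$, and $X=\Omega$ if $\tau_M=0$. All chains have coefficients in $\mathbb Z_2$. We identify chains of finite mass with rectifiable sets of finite measure, so that addition is symmetric difference.

Let $\mathcal X$ be the set of finite-mass 2-chains $T\subset X\cap\overline\Omega$. If $\beta>0$, we also require the boundary $\partial T$, taken in $X$, to have finite mass. Set
$$\mathcal E_0(T)=4sc\,\mathcal H^2(T\cap\Omega)+\int_Mh_T\,d\mathcal H^2+\tau\,\mathcal H^1(\partial T\cap\Omega)+\tau_M\,\mathcal H^1(\partial T\cap M).$$
If $\tau_M>0$, then $h_T=h_-$ on $M\cap T$ and $h_T=h_+$ on $M\setminus T$. If $\tau_M=0$, then $h_T=\min\{h_+,h_-\}$. For $\beta=0$ both line terms are absent.

We describe convergence by parities of segments. For a chain, put
$$\mathsf p_T([x,y])=\#(T\cap[x,y])\bmod2 .$$

A *director* of $Q$ is a unit eigenvector for its largest eigenvalue, when that eigenvalue is simple. Almost every segment $[x,y]$ is transverse to $M$, and an $H^1$ field $Q$ is continuous on $[x,y]\cap\overline\Omega$. Choose a continuous director $n$ there and form
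$$\prod_{p\in\{x,y\}\cap\Omega}n_3(p)\ \prod_{p\in[x,y]\cap M}n(p)\cdot\nu(p).$$
Each component of $[x,y]\cap\overline\Omega$ contributes two factors, so the product does not depend on the choice of $n$. Set $\mathsf p_Q([x,y])=1$ if it is negative, and $0$ otherwise. Call the segment *degenerate* if no director exists or the product vanishes; its parity is then $0$.

We write $Q_k\to T$ if $\mathsf p_{Q_k}\to\mathsf p_T$ locally in measure on $\{(x,y):[x,y]\subset X\}$. Section 8 shows that, under the hypotheses of [7], this agrees with the flat convergence used there.

**Theorem 1.**

1. If $\beta>0$ and $\sup_k\mathcal E_k(Q_k)<\infty$, then a subsequence converges to some $T\in\mathcal X$.
2. If $Q_k\to T\in\mathcal X$, then $\liminf\mathcal E_k(Q_k)\ge\mathcal E_0(T)$.
3. For every $T\in\mathcal X$ there are $Q_k\to T$ with $\limsup\mathcal E_k(Q_k)\le\mathcal E_0(T)$.

The theorem of [7] corresponds to $\alpha=0$, $\ell=0$, $0<\beta<\infty$ and nondegenerate $\Gamma$. Theorem 1 removes all four restrictions, and its proof does not use [7].

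For $0<\beta<\infty$, it also says exactly when the new tension appears.

* For homeotropic anchoring with $\ell=\xi^p$, $p>0$, we have $\tau_M=\min\{1,2p\}\tau$. So the functional of [7] remains the limit precisely when $p\ge1/2$. This is the critical exponent found in two dimensions in [1].
* For strong anchoring, $\tau_M<\tau$ precisely when $\alpha>\frac\pi2(1-2^{-1/2})\approx26.4^\circ$.

**Corollary 2.** In every regime, $\inf\mathcal E_k\to\min\mathcal E_0$. If $E$ is the unit ball and $\lambda=\infty$, then
$$\min\mathcal E_0=2\pi sc\,(4-\pi\sin\alpha)-2\pi\,(2sc\cos\alpha-\tau_M)_+ .$$
For $0<\tau_M<2sc\cos\alpha$, the unique minimizer is the southern hemisphere, bounded by an equatorial ring. For $\tau_M>2sc\cos\alpha$, the minimizers are the two dipoles $T=\emptyset$ and $T=M$.

A transition of this kind, driven by the anchoring angle, was reported without a field in [20].

**Methods.** The lower bound uses a two-stage version of the ball construction of Jerrard [17] and Sandier [18]; see [11, 12] for $\mathbb{RP}^2$-valued maps. Compactness uses averaged grids, as in the deformation theorem and in [4]. Logarithmic boundary line tensions go back to Alberti, Bouchitté and Seppecher [5]. For the upper bound we view the optimal profile of [3] as a Möbius flow and average over its repelling point, in the spirit of [16].

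## 2. Preliminaries

We use the following standard facts about chains modulo 2 [14, §§4.2.26 and 4.3; 15].

* **Compactness.** Chains with locally bounded mass and boundary mass subconverge locally in the flat norm. Mass on open sets is lower semicontinuous, and chains of finite mass are rectifiable.
* **Slicing.** Suppose $T$ and $\partial T$ have finite mass. The masses of the slices of $T$ by a 1-Lipschitz function have integral at most the mass of $T$. For almost every triangle $\Delta\subset X$,
$$\mathsf p_T(\partial\Delta)=\#(\partial T\cap\Delta)\bmod 2.\tag{2}$$
The parity of a polygon always means the sum of the parities of its sides.
* **Approximation** (see also [13]). A compactly supported chain with finite mass and boundary mass is a flat limit of polyhedral chains whose masses and boundary masses converge. Their supports can be taken in any given neighbourhood of its support.
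* **Isoperimetry.** A compactly supported 1-cycle of length $l$ bounds a chain of area at most $Cl^2$, lying within distance $Cl$ of the cycle.

If $T=T'+\partial U$, then $\mathsf p_T([x,y])=\mathsf p_{T'}([x,y])+1_U(x)+1_U(y)$ almost everywhere. Also $\int\mathsf p_{T'}([x,x+v])\,dx\le|v|\mathcal H^2(T')$. Hence local flat convergence implies convergence of parities. By the area formula, $\mathsf p_T$ determines $T$.

Let $\bar g\ge0$ be a bounded Lipschitz extension of $g|_{\mathcal N}$. Then $|g-\bar g|\le C(d+d^4)$. Since $\eta^{-2}\le\xi^{-1}$, Young's inequality gives, for some $c_0>0$ and all large $k$,
$$\xi^{-2}f+\eta^{-2}g\ge c_0\xi^{-2}d^2+\eta^{-2}\bar g-C.\tag{3}$$
The left side vanishes at $q(e_3)$. It follows that $Q_k^\infty$ exists, that $0\le C_k\le C$, and that
$$d(Q_k^\infty)\le C\xi,\qquad |Q_k^\infty-q(e_3)|\le C\eta.$$
Join $q(e_3)$ to $Q_k^\infty$ by moving first along $\mathcal N$ and then normally to $\mathcal N$. This path has length $O(\eta)$, and $W_k\le C$ on it. Thus interpolating between the two constants across a fixed spherical shell costs $O(\eta)$.

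Near $\mathcal N$, the nearest point of $\mathcal N$ to $Q$ is $q(n)$, where $n$ is a director. The differential of this projection has norm at most $1+Cd(Q)$. Therefore
$$\tfrac12|\nabla Q|^2\ge(1-Cd(Q))\,s^2|\nabla n|^2.\tag{4}$$

## 3. Slicing by lines

In Sections 3–5 we assume $\sup\mathcal E_k(Q_k)<\infty$ and write $\mathsf p_k=\mathsf p_{Q_k}$. Let $\bar w$ be $w$ truncated at a level above its maximum on $S^2\times\mathcal N$. Put
$$e_k=\eta\left(\tfrac12|\nabla Q_k|^2+c_0\xi^{-2}d(Q_k)^2+\eta^{-2}\bar g(Q_k)\right),\qquad b_k=\frac{\eta\,\bar w(\nu,Q_k)}{\max\{\xi,\ell\}},$$
$$\mu_k=e_k\,dx|_\Omega+b_k\,\mathcal H^2|_M .$$
Note that $\eta/\max\{\xi,\ell\}\to\lambda$. By (3), we can pass to a subsequence along which $\mu_k\rightharpoonup\mu$ locally, with $\mu(\mathbb R^3)$ at most the original $\liminf\mathcal E_k(Q_k)$.

For a line or plane $L$ of dimension $j$, transverse to $M$, set
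$$\mu_k^L=e_k\mathcal H^j|_{L\cap\Omega}+b_k\mathcal H^{j-1}|_{L\cap M}.$$
In any parallel family, almost every $L$ is transverse to $M$, by Sard's theorem. By the coarea formula, $\int\mu_k^L\,dL\le\mu_k$.

We will use the following averaging principle.

**(A)** On a finite measure space, let $F_k\le C$, $G_k\ge0$ and $\int G_k\le C$. Suppose that, at almost every point, $\limsup F_k\le0$ along every subsequence on which $G_k$ is bounded. Then $\limsup\int F_k\le0$.

To prove it, apply the reverse Fatou lemma to $F_k-\delta G_k$ and let $\delta\to0$.

**Lemma 3.** Let $L$ be a line, and let $I\subset L\cap\overline\Omega$ be a compact interval of positive length with $\mu_k^L(I)$ bounded. Then $d(Q_k)\to0$ uniformly on $I$. Continuous directors $n_k$ satisfy $|n_{k,3}|\to1$ in measure, and
$$\int_{[x,y]}e_k\ge2sc\,|n_{k,3}(x)-n_{k,3}(y)|-o(1)\tag{5}$$
uniformly in $x,y\in I$. If $\lambda=\infty$, then $|n_k\cdot\nu|\to\cos\alpha$ on $I\cap M$.

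*Proof.* We have $\int_Id(Q_k)^2\le C\xi^2/\eta$ and $\int_I|Q_k'|^2\le C/\eta$. So the variation of $d(Q_k)^2$ is at most $C\xi/\eta$, which gives uniform convergence.

Next, $\eta^{-1}\int_I d(Q_k)\le C\xi\eta^{-3/2}\to0$. Together with (4), this gives
$$\int_{[x,y]}\left(\eta s^2|n_k'|^2+\frac{c^2}{\eta}(1-n_{k,3}^2)\right)\le\int_{[x,y]}e_k+o(1).$$
Convergence in measure follows. So does (5), because $|n_3'|\le\sqrt{1-n_3^2}\,|n'|$. The last assertion follows from the bound on $b_k$. ∎

**Lemma 4.** Let $J$ be a segment and $A$ a compact set with $A+J\subset X$. The set of $z\in A$ for which $J+z$ is degenerate has measure tending to zero. Moreover
$$\limsup_k|\{z\in A:\mathsf p_k(J+z)=1\}|\le C|J|,\tag{6}$$
with $C$ independent of $A$ and $J$.

*Proof.* Assume $0\in J$, and let $B$ be a large closed ball. Fix a transverse line $L$ parallel to $J$, and a subsequence with $\mu_k^L(B)$ bounded.

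By Lemma 3, for $z\in A\cap L$ outside a set of vanishing length, we have $|n_{k,3}|\ge1/2$ at the endpoints of $J+z$ that lie in $\Omega$. If $J+z$ meets $M$, then $X=\mathbb R^3$, so $\lambda=\infty$ and $\cos\alpha>0$. Hence these segments are nondegenerate for large $k$.

If such a segment is odd and lies in $\Omega$, then (5) gives $\mu_k^L(J+z)\ge sc$. On the other hand,
$$\int_{A\cap L}\mu_k^L(J+z)\,dz\le|J|\,\mu_k^L(B).$$
Apply (A) with $G_k=\mu_k^L(B)$. Finally, the translates that meet $M$ have measure at most $|J|\mathcal H^2(M)$, and those inside $E$ are even. ∎

**Reduction to smooth fields.** For fixed $k$, approximate $Q_k$ in $H^1_{\rm loc}(\overline\Omega)$ by smooth fields. The associated measures converge locally in total variation. A subsequence converges uniformly on almost every segment, so parities converge on almost every nondegenerate segment. By Lemma 4 and a diagonal choice, we may therefore assume that each $Q_k$ is smooth. This changes neither $\mu$ nor the limits of $\mathsf p_k$, and only these are used in Sections 4 and 5.

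## 4. Slicing by planes

Assume $\beta>0$. For a set $A\subset X$, write $\tau(A)=\tau$ if $A\subset\Omega$, and $\tau(A)=\tau_M$ otherwise. In both cases $\tau(A)>0$.

**Lemma 5.** Let $L$ be a plane transverse to $M$, and let $B\subset L$ be a closed disc containing $\Sigma=L\cap M$ in its interior. Suppose that $\mu_k^L(B)$ is bounded, and fix $\tau'<\infty$. For large $k$ there are finitely many discs, of total radius $O(\eta)$, with the following property.

Let $\Delta\subset X\cap\operatorname{int}B$ be a triangle with $\tau(\Delta)>\tau'$, whose sides are nondegenerate and avoid the discs. If $\mathsf p_k(\partial\Delta)=1$, then $\mu_k^L(\Delta)\ge\tau'$.

*Proof.* Fix a small $\delta>0$. By compactness there are $\delta'\in(0,\delta)$ and $w_0>0$ such that
$$d(Q)\le\delta',\quad \bar w(\nu,Q)\le w_0\quad\Longrightarrow\quad\big|\arccos|n\cdot\nu|-\alpha\big|\le\delta.\tag{7}$$

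*Step 1: merging rules.* We use two kinds of small closed discs. A *free* disc of radius $r$ has weight $2r$. A *boundary* disc is centred on $\Sigma$ and has weight $\log(1+r)$. In each rule below, the new disc contains the old ones and the total weight does not increase.

* Two intersecting free discs become a free disc of radius $r_1+r_2$.
* A free disc of radius $r$ that meets $\Sigma$ becomes a boundary disc of radius $2r$.
* A boundary disc of radius $r_1$ and an intersecting free disc of radius $r_2$ become a boundary disc of radius $r_1+2r_2$.
* Two intersecting boundary discs become a boundary disc of radius $r_1+r_2+r_1r_2$.

To justify the last rule, let the centres be $p_1,p_2$, with $r_2\le r_1$. If $|p_1-p_2|\le r_1$, use the centre $p_1$. Otherwise use the point $p$ on the short arc of $\Sigma$ between them with $|p-p_2|=r_1$. Along that arc, the distance from $p_2$ grows at rate at least $1-Cr_1^2$. Hence $|p-p_1|\le r_2/(1-Cr_1^2)\le r_2(1+r_1)$.

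After finitely many merges, the discs are disjoint and no free disc meets $\Sigma$.

*Step 2: initial discs.* Put $G=B\cap\overline\Omega$. We have $\int_Gd(Q_k)|\nabla Q_k|\le C\xi/\eta$. By the coarea formula and Sard's theorem, some level set $\{d(Q_k)=t\}\subset G$, with $\delta'/2<t<\delta'$, consists of finitely many curves of total length $O(\xi/\eta)$. Cover these by discs of total weight $O(\xi/\eta)$, and merge.

Removing the discs does not disconnect any component of $G$, because a slightly larger circle around each disc meets $G$ in a connected set. The set $\{d(Q_k)\ge t\}$ has vanishing area. Thus $d(Q_k)<\delta'$ in $G$ outside the discs.

*Step 3: growth.* Let all radii grow according to $dr/du=r$, starting at time $u=0$, and merge whenever a rule applies. Put
$$u_1=\log(\varepsilon/\xi),\qquad u_2=\log(\eta^2/\xi).$$
If $X=\mathbb R^3$, the compact set $\{x\in\Sigma:\bar w(\nu,Q_k)\ge w_0\}$ has length $O(\varepsilon/\eta)$. In this case, at time $u_1$ we add boundary discs of total weight $O(\varepsilon/\eta)$ that cover it.

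Stop at time $u_2$. The total weight at time $u$ is $O(e^u\xi/\eta)$, so the final total radius is $O(\eta)$.

*Step 4: odd discs.* Outside the discs, the directors span a real line bundle over $G$. If $X=\mathbb R^3$ and $u>u_1$, then by (7) the condition $n\cdot\nu>0$ trivializes this bundle along the uncovered part of $\Sigma$. In that case extend it trivially over the uncovered part of $L\cap E$.

By definition, $\mathsf p_k(\partial\Delta)$ is the holonomy of this bundle around $\partial\Delta$. Call a disc *odd* if the holonomy around it is nontrivial. Holonomy is additive modulo 2, so $\Delta$ contains an odd final disc.

Follow odd predecessors backwards in time. Free discs have only free predecessors. We obtain a nested family of odd discs of one of two types:

* boundary discs for all $u\in(u_1,u_2)$;
* free discs for $u\in(0,u_*)$ and boundary discs for $u\in(u_*,u_2)$, where $u_1\le u_*\le u_2$.

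If $\Delta\subset\Omega$, the family has the second type with $u_*=u_2$.

*Step 5: energy.* Around an odd free disc of radius $r$, the director travels a distance at least $\pi$. So $\int|\nabla n|^2\ge\pi/(2r)$ on its circle.

For an odd boundary disc, the part of the circle in $\overline\Omega$ is an arc of length at most $(\pi+\delta)r$. At its two ends, $n\cdot\nu$ has opposite signs. By (7), the director travels at least $\pi-2\alpha-2\delta$. So $\int|\nabla n|^2\ge b/r$ on the arc, where
$$b=\frac{(\pi-2\alpha-2\delta)^2}{\pi+\delta}.$$

The annuli swept out by the nested family are disjoint, and $\frac\pi2u_*+b(u_2-u_*)$ is affine in $u_*$. Thus (4) gives
$$\mu_k^L(\Delta)\ge(1-C\delta)\,s^2\eta\,\min\left\{\tfrac\pi2u_2,\ b(u_2-u_1)\right\}.$$
If $\Delta\subset\Omega$, the minimum can be replaced by its first entry. Since $\eta u_2\to\beta$ and $\eta(u_2-u_1)\to\gamma$, a sufficiently small $\delta$ gives the claim. ∎

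For a triangle $\Delta\ni0$ parallel to $L$ and a compact set $A$, we have
$$\int_{A\cap L}\mu_k^L(\Delta+z)\,dz\le|\Delta|\,\mu_k^L(A+\Delta).$$
The translates whose sides meet the discs of Lemma 5 have area $O(\eta)$. Apply (A), discard degenerate sides by Lemma 4, and let $\tau'\uparrow\tau(A+\Delta)$. Whenever $A+\Delta\subset X$, we obtain
$$\limsup_k|\{z\in A:\mathsf p_k(\partial\Delta+z)=1\}|\le\frac{|\Delta|\,\mu(A+\Delta)}{\tau(A+\Delta)}.\tag{8}$$

## 5. Compactness and the lower bound

### Proof of Theorem 1(1)

Parity is additive under subdivision into nondegenerate segments. By Lemma 4, we may use this freely in estimates as $k\to\infty$.

Fix a compact set $K\subset X$ and a small $h>0$. Tile space by cubes centred at the points of $a+h\mathbb Z^3$. Let $P_k^a$ be the union of those faces that meet $K$ and for which the segment joining the two adjacent centres is odd.

An edge meeting $K$ belongs to $\partial P_k^a$ exactly when its dual square has odd boundary. Split this square into two triangles. Then (6) and (8) give
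$$\limsup_k\ h^{-3}\int_{[0,h]^3}\left(\mathcal H^2(P_k^a)+\mathcal H^1(\partial P_k^a\cap K)\right)da\le C,\tag{9}$$
with $C$ independent of $K$ and $h$.

Let a generic segment $[x,x+v]\subset K$ pass through cubes with centres $c_0,\dots,c_m$, crossing faces at $y_1,\dots,y_m$. Put $y_0=x$ and $y_{m+1}=x+v$. Its parity for $P_k^a$ is $\sum_i\mathsf p_k([c_{i-1},c_i])$. This differs from $\mathsf p_k([x,x+v])$ by the sum of the parities of
$$[y_0,c_0],\qquad[y_{m+1},c_m],\qquad\partial[y_i,y_{i+1},c_i],\qquad\partial[c_{i-1},c_i,y_i].$$
The two segments have length $O(h)$, and the triangles have total area $O(h(h+|v|))$.

For fixed $v$ and fixed $a-x$ modulo $h\mathbb Z^3$, these figures simply translate with $x$. Apply (6) and (8), and then integrate in $a-x$ and $v$ using the reverse Fatou lemma. This yields
$$\limsup_k\ h^{-3}\int_{[0,h]^3}\big|\{(x,y):[x,y]\subset K,\ \mathsf p_k\ne\mathsf p_{P_k^a}\}\big|\,da\le C_Kh.\tag{10}$$

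Now let $K$ exhaust $X$, with $C_Kh\to0$. By (9), (10), Chebyshev's inequality and a diagonal argument, there are polyhedral chains $P_k$ with $\mathsf p_k-\mathsf p_{P_k}\to0$ locally in measure. On each compact subset of $X$, their masses and boundary masses are eventually bounded by one fixed constant. A subsequence converges locally in the flat norm to a chain $T$ with finite mass and boundary mass. Segments inside $E$ are even, so $T\subset\overline\Omega$. Hence $T\in\mathcal X$ and $Q_k\to T$. ∎

### Proof of Theorem 1(2)

We may assume that the energies are bounded and that $\mathsf p_k\to\mathsf p_T$ almost everywhere.

*Surfaces.* Put $\Theta=4sc$ on $T\cap\Omega$ and $\Theta=h_T$ on $M$. Almost every line $L$ meets $T\cup M$ in finitely many points, and the parities converge for almost every pair of points on $L$ whose segment lies in $X$. We claim that, for every open ball $U$,
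$$\liminf_k\mu_k^L(U)\ge\sum_{p\in L\cap U\cap(T\cup M)}\Theta(p).\tag{11}$$
Pass to a subsequence realizing the lower limit, which we may assume finite. By Lemma 3, we may also assume $|n_{k,3}|\to1$ almost everywhere on $L\cap U\cap\Omega$. Surround the points $p$ by disjoint short intervals $[x,y]\subset U$ with generic endpoints.

If $p\in T\cap\Omega$, the interval is eventually odd. By (5), it contributes at least $4sc$.

If $p\in M$, let $y$ be the endpoint in $\Omega$. Orient the director so that $n_{k,3}(y)\to1$, and assume $n_k(p)\to n$. By (5), the interval contributes at least
$$2sc(1-n_3)+\lambda w(\nu,q(n))\ge\min\{h_+(p),h_-(p)\}.$$
If $X=\mathbb R^3$, convergence of parities also gives $n\cdot\nu\le0$ when $p\in T$, and $n\cdot\nu\ge0$ when $p\notin T$. In either case the contribution is at least $h_T(p)$. This proves (11).

Integrate (11) over lines with direction $v$, and differentiate measures. For almost every $v\in S^2$, we get $\mu\ge\Theta\,|v\cdot\nu'|\,\mathcal H^2|_{T\cup M}$, where $\nu'$ is the approximate normal. Taking the supremum over a countable dense set of such $v$ gives
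$$\mu\ge\Theta\,\mathcal H^2|_{T\cup M}.\tag{12}$$

*Lines.* Suppose $\beta>0$. Let $S=\partial T$, with unit tangent $t_S$, and let $A\subset X$ be a closed ball. For almost every triangle $\Delta_0$ with a vertex at $0$, formula (2) and convergence of parities hold for almost every translate in $X$ of every $\Delta_j=\Delta_0/j$. Hence (8) gives
$$|\Delta_j|^{-1}\,\big|\{z\in A:\#(S\cap(\Delta_j+z))\text{ is odd}\}\big|\le\frac{\mu(A+\Delta_j)}{\tau(A+\Delta_j)}.$$
Almost every plane $L$ parallel to $\Delta_0$ meets $S$ in finitely many points. For large $j$, the sets $p-\Delta_j$, with $p\in S\cap L\cap\operatorname{int}A$, are disjoint and lie in the set on the left. By Fatou's lemma and the area formula,
$$\int_{S\cap\operatorname{int}A}|t_S\cdot v|\,d\mathcal H^1\le\frac{\mu(A)}{\tau(A)},$$
where $v$ is the normal of $\Delta_0$. Differentiating and taking the supremum over $v$ as before gives
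$$\mu\ge\tau\,\mathcal H^1|_{S\cap\Omega}+\tau_M\,\mathcal H^1|_{S\cap M}.\tag{13}$$
The right sides of (12) and (13) are mutually singular. Thus $\mu(\mathbb R^3)\ge\mathcal E_0(T)$. ∎

## 6. Reduction to regular chains

Let $T\subset\overline\Omega$ be a compactly supported chain of finite mass, whose boundary $S$ in $\mathbb R^3$ has finite mass. Put $\sigma=-1$ on $M\cap T$ and $\sigma=1$ on $M\setminus T$. Define
$$\mathcal G(T)=4sc\,\mathcal H^2(T\cap\Omega)+\int_Mh_\sigma\,d\mathcal H^2+\tau\,\mathcal H^1(S\cap\Omega)+\tau_\partial\,\mathcal H^1(S\cap M).$$
Call $T$ *regular* if the following two conditions hold.

* $T\cap\Omega=P\cap\Omega$ for a polyhedral chain $P$ whose simplices are transverse to $M$.
* $S$ is a finite union of embedded $C^1$ arcs that meet only at endpoints. Each open arc is either a straight segment in $\Omega$ or a subset of $M$.

**Lemma 6.** If $\mathcal E_0(T)<\infty$, there are regular chains $T_j$ with $\mathsf p_{T_j}\to\mathsf p_T$ locally in measure on segments in $X$, and $\limsup\mathcal G(T_j)\le\mathcal E_0(T)$.

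*Proof.* Extend $\nu$ to a compactly supported $C^1$ field, of unit length near $M$, and put $\Psi_t(x)=x+t\nu(x)$. We make three successive approximations.

*Step 1: compact support.* If $\beta=0$, approximate $T$ in mass by finitely many compact pieces of $C^1$ surfaces in $\Omega$ with $C^1$ boundaries. If $\beta>0$, restrict $T$ to large balls, chosen so that the slices have length tending to zero. When $\tau=\infty$, these slices are cycles, and we fill them using the isoperimetric inequality.

*Step 2: replacing $\mathcal E_0$ by $\mathcal G$.* If $X=\mathbb R^3$ and $\tau_\partial\le\tau$, the two functionals agree.

If $X=\mathbb R^3$ and $\tau<\tau_\partial$, add to $T$ the ribbon swept out by $\Psi_u(S)$, $0\le u\le t$. Its area is $O(t)$, and the new boundary $\Psi_t(S)$ lies in $\Omega$. So the value of $\mathcal G$ tends to $\mathcal E_0(T)$ as $t\to0$.

If $X=\Omega$, then $\tau_\partial=0$. Restrict $T$ to $\{\operatorname{dist}(\cdot,E)>t\}$, for a small $t$ at which the slice has finite length. Stretch this region onto $\Omega$ along normals, fixing all points at distance at least $\sqrt t$. The stretching has Lipschitz constant $1+O(\sqrt t)$, and the new boundary lies on $M$, where it costs nothing. Then add a subset of $M$ with $C^1$ boundary that approximates $\{h_-<h_+\}$ in measure.

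*Step 3: polyhedral approximation.* We may now assume $\mathcal G(T)<\infty$. Approximate $\Psi_{-t}(T)$ by polyhedral chains $P_j$ as in Section 2, supported within distance $t$ of its support.

If $\tau=\infty$, then $\Psi_{-t}(S)$ has compact support in the interior of $E$. The length of $\partial P_j$ outside any neighbourhood of this support tends to zero. So the components of $\partial P_j$ that meet $\overline\Omega$ have vanishing total length, and we remove them by adding cones. If $\tau_\partial=\infty$, then also $\tau=\infty$ and $S=0$, and we remove all components in this way.

Move the vertices of $P_j$ slightly. By Sard's theorem, we can arrange that its simplices are transverse to $M$, that no edge lies on a normal line of $M$, and that the projections to $M$ of the segments of $\partial P_j\cap E$ meet in finitely many points. Let $\Pi$ be the nearest-point retraction onto $\overline\Omega$. Then $\Pi_\#P_j$ is regular.

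On the relevant neighbourhood, $\Pi$ has local Lipschitz constant $1+O(t)$. Moreover $\Psi_{-t}^{-1}(\overline\Omega)\subset\Omega$. So a diagonal sequence $T_j$, with $t\to0$, converges to $T$ in the flat norm and satisfies
$$\limsup\mathcal H^2(T_j\cap U)\le\mathcal H^2(T\cap U),\qquad\limsup\mathcal H^1(\partial T_j\cap U)\le\mathcal H^1(S\cap U)$$
for both $U=\mathbb R^3$ and $U=\Omega$. By lower semicontinuity, the mass measures and their restrictions to $\Omega$ converge weakly, with convergence of total masses. The same then holds for their restrictions to $M$. Since $h_\pm$ are continuous, $\mathcal G(T_j)\to\mathcal G(T)$. ∎

## 7. Recovery sequences

We first show that no explicit construction is needed near a given point. For $p\in\Omega$, let $U_r(p)=B_r(p)$. For $p\in M$, let $U_r(p)\subset\overline\Omega$ be the half-ball of radius $r$ in a fixed $C^1$ chart flattening $M$. We write $\mathcal E_k(Q;U)$ for the energy in $U$, including the anchoring term.

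**Lemma 7.** Let $r$ be small, and let $Q$ be an $H^1$ field on $U_{2r}\setminus U_r$ with $|Q|\le C$. There is an $H^1$ field $Q'$ on $U_{2r}$, equal to $Q$ near the outer sphere, such that
$$\mathcal E_k(Q';U_{2r})\le C\mathcal E_k(Q;U_{2r}\setminus U_r)+Cr^2 .$$
The constants are independent of $k$ and $r$.

*Proof.* Choose $r'\in(r,2r)$ such that the energy on the sphere of radius $r'$, including the anchoring term on its equator, is at most $Cr^{-1}\mathcal E_k(Q;U_{2r}\setminus U_r)$. Let $\varpi$ be the radial projection of $U_{r'}$ onto that sphere. In dimension three, the energy of $Q\circ\varpi$ is at most $Cr$ times the energy on the sphere, provided the anchoring term is computed with $\nu\circ\varpi$. This proves the lemma for $p\in\Omega$.

For $p\in M$, let $\exp A(x)$ be the smallest rotation taking $\nu(\varpi x)$ to $\nu(x)$. Then $|A|\le Cr$ and $|\nabla A|\le Cr/|x-p|$, and $A=0$ on the sphere. In $U_{r'}$ set
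$$R=\exp\big((1-\operatorname{dist}(\cdot,M)/\eta)_+A\big),\qquad Q'=R\,(Q\circ\varpi)\,R^T .$$
On $M$ we have $w(\nu,Q')=w(\nu\circ\varpi,Q\circ\varpi)$. The rotation leaves $f$ unchanged. It changes $g$ only on a set of volume $O(\eta r^2)$, at a cost $O(r^2)$. Finally, $\eta\int|\nabla R|^2\le Cr^2$. ∎

**Proposition 8.** Let $T$ be regular with $\mathcal G(T)<\infty$, and let $\delta_0>0$. There are fields $Q_k$ with $\limsup\mathcal E_k(Q_k)\le\mathcal G(T)+\delta_0$. They can be chosen so that $\mathsf p_{Q_k}\to\mathsf p_T$ locally in measure on those segments in $X$ that avoid a fixed finite family of balls of total radius less than $\delta_0$.

Theorem 1(3) follows from this proposition, Lemma 6 and a diagonal argument.

*Proof.* Fix a small $\delta>0$. Subdivide the arcs of $S$ in $M$ so that each has a neighbourhood carrying:

* a $(1+\delta)$-bi-Lipschitz $C^1$ chart, with cylindrical coordinates $(z,\rho,\theta)$, in which the arc lies in $\{\rho=0\}$ and $\overline\Omega=\{0\le\theta\le\pi\}$;
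* a $C^1$ unit field $m\perp\nu$.

Around the arcs in $\Omega$ we use ordinary cylindrical coordinates. Let $V\subset\overline\Omega$ be a finite set containing all endpoints of arcs, the set $M\cap\partial P$, and a point of each component of $M$. For small $r$, put
$$K=\overline\Omega\setminus\bigcup_{p\in V}U_r(p).$$

**Step 1: a director field independent of $k$.**

Locally, away from $\partial P$, there is a sign function $\kappa=\pm1$ that changes sign exactly across $P$. Call a vector field $N$, defined off $P$, *twisted* if $\kappa N$ is locally $C^1$. Twisted fields are the $C^1$ sections of a vector bundle, so partitions of unity apply to them.

Near a point of $M\setminus\partial P$, the chain $T$ differs from $\{x\in M:\kappa\sigma=-1\}$ by the boundary of $\{\kappa=-1\}\cap\Omega$. Hence $\kappa\sigma$ is locally constant on $M\setminus(S\cup V)$, and it changes sign across the arcs of $S$ in $M$.

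We claim that there is a twisted unit field $N$ on $K\setminus S$, equal to $e_3$ outside a large ball, with the following properties.

(a) Near the arcs in $\Omega$, $N=\pm(\cos\frac\theta2,\sin\frac\theta2,0)$.

(b) Near the arcs in $M$,
$$N=\kappa(\nu\cos\phi+m\sin\phi),\qquad\phi=\alpha+(\pi-2\alpha)\theta/\pi,$$
where $\kappa$ is chosen so that $\kappa\sigma=1$ on $\{\theta=0\}$.

(c) If $\lambda=\infty$, then $N\cdot\nu=\sigma\cos\alpha$ on $M\cap K$. In all cases,
$$\int_{M\cap K}\big(2sc(1-N_3)+\lambda w(\nu,q(N))\big)\le\int_Mh_\sigma+\delta .$$

Formula (a) defines a twisted field because a small loop around the arc crosses $P$ an odd number of times.

We use a standard way of removing zeros. Let $u$ be a section of a bundle over a manifold $Y$, of rank at least $\dim Y$. Suppose that $\{|u|\le1/2\}\cap K$ is compact and that no component of $Y$ lies in $K$. After a small perturbation, $u$ has finitely many zeros near $K$. Each can be pushed out of $K$ by a diffeomorphism supported in a thin tube, over which the bundle is trivial. Outside $\{|u|\le1/2\}$, this changes $u$ only on a relatively compact set of arbitrarily small measure. By the choice of $V$, the condition on components holds for both $Y=M\setminus(S\cup V)$ and $Y=\Omega\setminus(S\cup V)$.

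Let $n^*$ be a measurable minimizer in the definition of $h_\sigma$. If $\lambda=\infty$, write $n^*=\sigma\nu\cos\alpha+m^*\sin\alpha$, with $m^*$ a unit tangent field. Approximate $m^*$ in $L^1(M)$ by a $C^1$ tangent field supported away from $P\cup S$; such a field is twisted. Add $\kappa m$, cut off in very thin neighbourhoods of the arcs in $M$. Remove the zeros in $K$, call the result $u$, and set
$$N=\sigma\nu\cos\alpha+\frac u{|u|}\sin\alpha\quad\text{on }M\cap K.$$
This trace is twisted, agrees with (b) near $S$, and is as close to $n^*$ in $L^1$ as we wish. Hence (c) holds.

If $\lambda<\infty$, argue in the same way with $\mathbb R^3$-valued fields. Approximate $n^*$ itself, and use the field (b) near the arcs.

Finally, extend the trace into $\Omega$ by a partition of unity, keeping (a), (b) and the value $e_3$ far away. Remove the zeros in $K\cap\Omega$ and normalize. This proves the claim.

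**Step 2: a Möbius flow.**

Use the stereographic coordinate $\zeta=(n_1+in_2)/(1-n_3)$, in which $e_3=\infty$ and
$$|dn|=\frac{2|d\zeta|}{1+|\zeta|^2},\qquad1-n_3=\frac2{1+|\zeta|^2}.$$
For $a\in\mathbb C$ with $|a|<\delta$, and $t\ge0$, define $\Phi_t^a:S^2\to S^2$ by
$$\zeta\mapsto\zeta_t=a+e^t(\zeta-a).$$
Write $\langle\cdot\rangle$ for the average over $a$, and put $y=e^t(\zeta-a)$. Note that $1+|\zeta_t|^2\ge(1-\delta)(1+|y|^2)$.

The conformal factor satisfies
$$|D\Phi_t^a|=e^t\frac{1+|\zeta|^2}{1+|\zeta_t|^2}\le C+\frac{Ce^t}{1+e^{2t}|\zeta-a|^2}.$$
Integrate its square in $a$. Since $\Phi^a$ is also the flow of a uniformly smooth vector field, we obtain
$$\langle|D\Phi_t^a|^2\rangle\le C\delta^{-2},\qquad|D\Phi^a_t|\le e^{Ct}.\tag{14}$$

Next define
$$H_a(n,t)=|\partial_t\Phi_t^a(n)|^2+1-(\Phi_t^a(n))_3^2=\frac{4(|y|^2+|\zeta_t|^2)}{(1+|\zeta_t|^2)^2}.$$
Then
$$H_a\le\frac{8(1+C\delta)|y|^2+C\delta}{(1+|y|^2)^2}.$$
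Integrating with $dt=d|y|/|y|$ gives
$$\int_0^\infty H_a\,dt\le\frac{4(1+C\delta)}{1+|\zeta-a|^2}+C\delta\left(1+\log^+\frac1{|\zeta-a|}\right).$$
Also $H_a\le C/|y|$. Write $\omega$ for quantities bounded by $C\delta|\log\delta|$. Averaging over $a$, we get, uniformly in $n$,
$$\int_0^\infty\langle H_a(n,t)\rangle\,dt\le2(1-n_3)+\omega,\qquad\langle H_a(n,t)\rangle\le C\delta^{-1}e^{-t}.\tag{15}$$

**Step 3: the fields on $K$.**

Define $N_k$ by replacing $\phi$ in (b) with $\frac\pi2+\min\{1,\rho/\varepsilon\}(\phi-\frac\pi2)$. Set
$$t_k=\frac{c}{s\eta}\operatorname{dist}(\cdot,P\cup M),\qquad n_k^a=\Phi^a_{t_k}(N_k),\qquad Q_k^a=q(n_k^a).$$
Since $t_k=0$ on $P\cup M$, the field $Q_k^a$ is continuous across $P\setminus S$ and has trace $q(N_k)$ on $M$. We make three corrections, each with energy $O(\eta)$.

First, near the arcs in $\Omega$, multiply $Q_k^a$ by $\min\{1,\rho/\xi\}$. In $\{\rho<\xi\}$ we have $|\nabla Q_k^a|^2+W_k(Q_k^a)\le C\xi^{-2}$.

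Second, consider the arcs in $M$. If $\ell\ge\xi$, then $\varepsilon\le\ell$. The anchoring energy in $\{\rho<\varepsilon\}$ is then already $O(\eta)$, and we change nothing. If $\ell<\xi$, then $\varepsilon=\xi$, and we introduce
$$\widehat Q=q\big(\nu\cos\alpha+(m\cos\psi+\nu\times m\,\sin\psi)\sin\alpha\big).$$
Here $\psi=0$ for $\rho\cos\theta\ge\xi$, $\psi=\pi$ for $\rho\cos\theta\le-\xi$, and $\psi$ is affine in $\rho\cos\theta$ in between. Then $w(\nu,\widehat Q)=0$, and $\widehat Q=Q_k^a$ on $M\cap\{\rho\ge\xi\}$ near the arc. Use $\widehat Q$ for $\rho\le\xi$, and interpolate linearly to $Q_k^a$ on $\xi\le\rho\le2\xi$. The anchoring energy there is zero, and again $|\nabla Q_k^a|^2+W_k(Q_k^a)\le C\xi^{-2}$.

Third, $Q_k^a=q(e_3)$ outside a fixed ball. There we interpolate to $Q_k^\infty$ as in Section 2.

**Step 4: the averaged energy on $K$.**

In the tubes $\{\rho<\eta^2\}$ we have $t_k=O(\eta)$. By (14),
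$$|\nabla n_k^a|\le(1+C\eta)|\nabla N_k|+C/\eta.$$
The tubes have volume $O(\eta^4)$, so the term $C/\eta$ and the magnetic energy are negligible. The cores cost $O(\eta)$. Up to a factor $1+C\delta$ and an error $o(1)$, the energy per unit length is therefore at most
$$\eta s^2\int_\xi^{\eta^2}\frac{2\pi\rho\,d\rho}{4\rho^2}\to\tau\quad\text{in }\Omega,\qquad\eta s^2\int_\varepsilon^{\eta^2}\frac{(\pi-2\alpha)^2}{\pi^2\rho^2}\,\pi\rho\,d\rho\to\tau_\partial\quad\text{on }M.$$

Outside the tubes and within the fixed ball, (14) bounds the averaged bulk energy density by
$$(1+\delta)\frac{c^2}\eta\langle H_a(N,t_k)\rangle+C\delta^{-3}\eta|\nabla N|^2+C\eta .$$
The last two terms have integral $O(\eta|\log\eta|)$.

By (15), the first term is at most $C\delta^{-1}\eta^{-1}e^{-t_k}$. Its weak limits are therefore bounded by $C\delta^{-1}\mathcal H^2|_{P\cup M}$. In particular, they give no mass to $S$, to $P\cap M$, or to the edges of $P$.

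Near any other point of $P\cup M$, use normal coordinates and dominated convergence. By (15), each side lying in $\Omega$ contributes at most $2sc(1-N_3)+\omega$ per unit area. The two traces of $N$ on $P$ are opposite, so their contributions add up to at most $4sc+\omega$.

Including the anchoring term, every weak limit of the averaged energy measures on $K$ is thus bounded by
$$\begin{aligned}&(4sc+\omega)\,\mathcal H^2|_{P\cap\Omega}+\big(2sc(1-N_3)+\lambda w(\nu,q(N))+\omega\big)\,\mathcal H^2|_{M\cap K}\\&\qquad+(1+\omega)\big(\tau\,\mathcal H^1|_{S\cap\Omega}+\tau_\partial\,\mathcal H^1|_{S\cap M}\big).\end{aligned}\tag{16}$$

**Step 5: conclusion.**

The measure (16) gives mass at most $Cr$ to each $\overline{U_{2r}(p)}$, with $C$ independent of $r$ and $N$. Let $B_k(a)$ be the bound on the total energy obtained by filling the holes with Lemma 7. By (16) and (c),
$$\limsup_k\langle B_k(a)\rangle\le\mathcal G(T)+C_T\,\delta|\log\delta|+C_{T,\delta}\,r.\tag{17}$$

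If $n^a_{k,3}(x)\le0$, then $|\zeta(N_k(x))-a|\le2e^{-t_k(x)}$. Hence
$$\big\langle|\{n_{k,3}^a\le0\}|\big\rangle\le C\delta^{-2}\int e^{-2t_k}\,dx=O(\eta).$$
So $|\{n_{k,3}^a\le0\}|\le\sqrt\eta$ for a proportion of the $a$ tending to one. Among these, choose $a_k$ with $B_k(a_k)\le\langle B_k\rangle+o(1)$. Let $Q_k$ be the corresponding filled field.

Consider a generic segment in $X$ that avoids the sets $U_{2r}(p)$. For large $k$ it avoids the cores. Along it, $n_k^{a_k}$ is continuous except for a change of sign at each point of $P\cap\Omega$. Outside a set of segments of locally vanishing measure, the third component is positive at the endpoints in $\Omega$. If the segment meets $M$, then $X=\mathbb R^3$, and by (c) the sign of $n_k^{a_k}\cdot\nu$ at each crossing is $\sigma$.

The parity of the segment is therefore the number of its points in $P\cap\Omega$ or in $\{\sigma=-1\}$, modulo 2. This equals $\mathsf p_T$. Choosing first $\delta$ and then $r$ small in (17) completes the proof. ∎

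## 8. Consequences

### Proof of Corollary 2

Since $\mathcal E_0(\emptyset)<\infty$, convergence of the infima follows from Theorem 1 when $\beta>0$. If $\beta=0$, the proof of (12) gives the lower bound $\int_M\min\{h_+,h_-\}=\mathcal E_0(\emptyset)$ without using convergence of parities. Theorem 1(3) gives the matching upper bound.

Let $E$ be the unit ball and $\lambda=\infty$. By (1),
$$h_--h_+=4sc\,\nu_3\cos\alpha,\qquad\int_Mh_+=2\pi sc(4-\pi\sin\alpha).$$
For $\tau_M=0$, the formula follows by integrating $\min\{h_+,h_-\}$.

Suppose $\tau_M>0$. Radial projection onto $M$ does not increase length, and it strictly decreases area in $\Omega$. Since $\tau_M\le\tau$ and $|h_--h_+|\le4sc$, every minimizer is a set $F\subset M$. Its energy is
$$\int_Mh_++4sc\cos\alpha\int_F\nu_3+\tau_M\operatorname{Per}(F).$$
Among sets of given area, the southern cap minimizes the perimeter and uniquely minimizes $\int_F\nu_3$. If its boundary circle has radius $\rho\in[0,1]$, its energy is
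$$\int_Mh_+-4\pi sc\,\rho^2\cos\alpha+2\pi\tau_M\rho .$$
For $\tau_M=\infty$, only $\rho=0$ has finite energy. Otherwise the expression is strictly concave in $\rho$, and comparing $\rho=0$ with $\rho=1$ finishes the proof. ∎

### Relation with the formulation in [7]

Assume the hypotheses of [7], and put $M_-=\{\nu_3<0\}$. Then $\tau_M=\tau$ and $h_\pm=2sc(1\mp\nu_3)$. The chain $T'=T+M_-$ satisfies $\partial T'=S+\Gamma$, where $S=\partial T$, and
$$\mathcal E_0(T)=2sc\int_M(1-|\nu_3|)+4sc\int_{T'\cap M}|\nu_3|+4sc\,\mathcal H^2(T'\cap\Omega)+\frac\pi2s^2\beta\,\mathcal H^1(S).$$
This is the functional of [7].

In [7], convergence means local flat convergence of the chains $T_k'$ on which the director of $\widetilde Q_k-Y_k$ is horizontal. Here $Y_k\to0$ is a generic constant matrix and $\widetilde Q_k$ is a mollification of $Q_k$. By [7, §4.1], $\widetilde Q_k$ has Dirichlet energy $O(1/\eta)$, and $\|\widetilde Q_k-Q_k\|_{L^2}$ is bounded by a positive power of $\xi$.

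On a segment, $\|u\|_\infty^2\le C\|u\|_{L^2}\|u\|_{H^1}$. Hence $\widetilde Q_k-Y_k$ and $Q_k$ are uniformly close on all segments outside a set of locally vanishing measure. Counting sign changes of $n_3$, and using Lemma 3, gives $\mathsf p_{Q_k}-\mathsf p_{T_k'+M_-}\to0$ locally in measure.

Thus $T_k'\to T'$ implies $Q_k\to T'+M_-$. The converse follows from the compactness statement in [7], because parities determine the limit. For sequences of bounded energy, the two notions of convergence therefore coincide in that setting.

## References

1. S. Alama, L. Bronsard, B. Galvão-Sousa, *Weak anchoring for a two-dimensional liquid crystal*, Nonlinear Anal. 119 (2015).
2. S. Alama, L. Bronsard, D. Golovaty, *Thin film liquid crystals with oblique anchoring and boojums*, Ann. Inst. H. Poincaré C 37 (2020).
3. S. Alama, L. Bronsard, X. Lamy, *Spherical particle in a nematic liquid crystal under an external field: the Saturn ring regime*, arXiv:1710.04756.
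4. G. Alberti, S. Baldo, G. Orlandi, *Variational convergence for functionals of Ginzburg–Landau type*, Indiana Univ. Math. J. 54 (2005).
5. G. Alberti, G. Bouchitté, P. Seppecher, *Phase transition with the line-tension effect*, Arch. Ration. Mech. Anal. 144 (1998).
6. F. Alouges, A. Chambolle, D. Stantejsky, *The Saturn ring effect in nematic liquid crystals with external field: effective energy and hysteresis*, arXiv:2005.06238.
7. F. Alouges, A. Chambolle, D. Stantejsky, *Convergence to line and surface energies in nematic liquid crystal colloids with external magnetic field*, arXiv:2202.10703.
8. P. Bauman, D. Phillips, C. Wang, *Higher dimensional Ginzburg–Landau equations under weak anchoring boundary conditions*, arXiv:1710.11437.
9. L. Bronsard, D. Louizos, D. Stantejsky, *Spherical particle in nematic liquid crystal with a magnetic field and planar anchoring*, arXiv:2403.20274.
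10. L. Bronsard, D. Louizos, D. Stantejsky, *Asymptotics for minimizers of Landau–de Gennes with a magnetic field and tangential anchoring*, arXiv:2410.09914.
11. G. Canevari, *Line defects in the small elastic constant limit of a three-dimensional Landau–de Gennes model*, Arch. Ration. Mech. Anal. 223 (2017).
12. G. Canevari, G. Orlandi, *Topological singular set of vector-valued maps, II: Γ-convergence for Ginzburg–Landau type functionals*, arXiv:2003.01354.
13. T. De Pauw, *Approximation by polyhedral G chains in Banach spaces*, Z. Anal. Anwend. 33 (2014).
14. H. Federer, *Geometric Measure Theory*, Springer, 1969.
15. W. H. Fleming, *Flat chains over a finite coefficient group*, Trans. Amer. Math. Soc. 121 (1966).
16. R. Hardt, D. Kinderlehrer, F.-H. Lin, *Stable defects of minimizers of constrained variational principles*, Ann. Inst. H. Poincaré C 5 (1988).
17. R. Jerrard, *Lower bounds for generalized Ginzburg–Landau functionals*, SIAM J. Math. Anal. 30 (1999).
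18. E. Sandier, *Lower bounds for the energy of unit vector fields and applications*, J. Funct. Anal. 152 (1998).
19. H. M. Tai, Y. Yu, *Planar degenerate anchoring in Landau–de Gennes energy*, arXiv:2602.17233.
20. Y. Zhou, B. Senyuk, R. Zhang, I. I. Smalyukh, J. J. de Pablo, *Degenerate conic anchoring and colloidal elastic dipole-hexadecapole transformations*, Nat. Commun. 10 (2019), 1000.
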